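\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\title{Strong consistency of multivariate initial sequence estimators\\ in Markov chain Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Initial sequence estimators assess the Monte Carlo error of a reversible Markov chain without tuning parameters. Dai and Jones showed that their multivariate version asymptotically does not underestimate the determinant of the covariance matrix in the central limit theorem. We prove that it converges to that matrix with probability 1. The result covers every Harris ergodic reversible chain and every square integrable function with finite, nonsingular asymptotic covariance. It needs no mixing rate and no higher moment, and it also holds for Geyer's initial positive sequence estimator. In contrast, the adjusted estimator of Dai and Jones can be unbounded in probability.
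\end{abstract}

\section{Introduction}

A Markov chain Monte Carlo estimate is useful only if its error can be assessed. Let $X_0,X_1,\ldots$ be a Markov chain with invariant distribution $F$, and let $g$ take values in $\mathbb R^p$. The mean $\mu=\int g\,dF$ is estimated by $\mu_n=n^{-1}\sum_{t=1}^ng(X_t)$. Confidence regions and effective sample sizes rest on the central limit theorem (CLT)
\begin{equation}\label{clt}
\sqrt n\,(\mu_n-\mu)\rightsquigarrow\mathcal N_p(0,\Sigma),
\end{equation}
and so require an estimate of $\Sigma$.

For reversible chains and $p=1$, Geyer \cite{G} proposed summing pairs of empirical autocovariances for as long as they stay positive. Kosorok \cite{K} and Dai and Jones \cite{DJ} gave multivariate versions. The guarantees for these estimators are one-sided. In particular, Theorem 2 of \cite{DJ} states that the multivariate initial sequence (mIS) estimator satisfies
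\begin{equation}\label{old}
\liminf_{n\to\infty}\det\Sigma_{\mathrm{seq},n}\ge\det\Sigma\quad\text{with probability }1.
\end{equation}
Song and Berg \cite{SB} and Banerjee and Vats \cite{BV} record consistency as an open question, even for $p=1$. Other estimators are known to be strongly consistent under stronger assumptions. These include batch means and spectral estimators under a strong invariance principle \cite{VFJ1,VFJ2}, and moment least squares estimators under geometric ergodicity \cite{BS,SB}.

We replace \eqref{old} by
\[
\Sigma_{\mathrm{seq},n}\to\Sigma\quad\text{with probability }1
\]
under the assumptions of \cite{DJ}. The proof has two parts. One is a strong law for truncated autocovariance sums that is uniform in the truncation point. The other shows that the mIS rule stops within the range of that law.

Section~\ref{s2} gives the assumptions and two propositions on reversible chains. Section~\ref{s3} contains the results on the estimators. The proofs are in the appendices.

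\section{Notation and background}\label{s2}

Throughout, the state space has a countably generated $\sigma$-algebra. The transition kernel $P$ is Harris ergodic (irreducible, aperiodic and positive Harris recurrent) and satisfies detailed balance with respect to $F$. We assume $g\in L^2(F)$ and put
\[
\gamma_t=\mathrm{cov}_F\{g(X_0),g(X_t)\},\qquad\Gamma_i=\gamma_{2i}+\gamma_{2i+1},\qquad\Sigma_m=-\gamma_0+2\sum_{i=0}^m\Gamma_i.
\]
We also assume that $\Sigma=\lim_m\Sigma_m$ is finite and positive definite. Then \eqref{clt} holds \cite{KV}. Conversely, on a Polish state space finiteness is necessary for \eqref{clt} when $g\in L^2(F)$ \cite{BRZ}.

Inner products $\ip{\cdot}{\cdot}$ and norms $\|\cdot\|_q$ refer to $F$. Euclidean and Frobenius norms are written $|\cdot|$ and $\|\cdot\|$, and $\sym B=(B+B^\top)/2$. Let $\cE(u)=\ip u{(I-P)u}$. Call a real function $y\in L^2(F)$ \emph{admissible}, with constant $\kappa$, if
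\[
\ip yu^2\le\kappa\,\cE(u)\quad\text{for all }u\in L^2(F).
\]
Equivalently, its spectral measure $e_y$ satisfies $\int(1-\lambda)^{-1}e_y(d\lambda)\le\kappa$. For $y=v^\top(g-\mu)$ we have
\begin{equation}\label{spec}
v^\top\Gamma_iv=\int\lambda^{2i}(1+\lambda)\,e_y(d\lambda).
\end{equation}
Summing over $i$ shows that every such $y$ is admissible.

The first proposition gives bounded approximate solutions of the Poisson equation at every dyadic height.

\begin{proposition}\label{p1}
Let $y$ be admissible and let $C$ be a measurable set, possibly empty. There are functions $w_0,w_1,\ldots$ with $|w_l|\le2^{l-1}1_{C^c}$ and
\[
\sum_{l\ge0}2^l\,\bigl\|1_{C^c}\{y-(I-P)w_l\}\bigr\|_1<\infty.
\]
\end{proposition}
\begin{proof}See Appendix~\ref{A1}.\end{proof}

When $F(C)>0$, let $\zeta=\min\{t\ge1:X_t\in C\}$, and let $\PP=\int_CF(dx)\Pr_x$, with integral $\EE$. Define
\[
R(y)=\sup_{m\ge1}\ \max_{I}\ \Bigl|\sum_{s,t\in I,\ 0<t-s\le m}y(X_s)y(X_t)\Bigr|,
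\]
where $I$ ranges over the integer intervals in $(0,\zeta)$.

\begin{proposition}\label{p2}
If $y$ is admissible and $F(C)>0$, then $\EE R(y)<\infty$.
\end{proposition}
\begin{proof}See Appendices~\ref{A2} and \ref{A3}.\end{proof}

\section{Consistency of the estimation method}\label{s3}

The empirical counterparts of $\gamma_t$, $\Gamma_i$ and $\Sigma_m$ are
\begin{gather*}
\gamma_{n,t}=\frac1n\sum_{s=1}^{n-t}\{g(X_s)-\mu_n\}\{g(X_{s+t})-\mu_n\}^\top,\\
\Gamma_{n,i}=\sym(\gamma_{n,2i}+\gamma_{n,2i+1}),\qquad\Sigma_{n,m}=-\gamma_{n,0}+2\sum_{i=0}^m\Gamma_{n,i}.
\end{gather*}
Theorems \ref{t1}--\ref{t3} hold for every initial distribution.

\begin{theorem}\label{t1}
For every $\alpha\in(0,1)$, with probability 1, $\max_{0\le m\le n^{1-\alpha}}\|\Sigma_{n,m}-\Sigma_m\|\to0$.
\end{theorem}
\begin{proof}See Appendix~\ref{B1}.\end{proof}

\subsection{Multivariate initial sequence estimators}

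Following \cite{DJ}, let $s_n$ be the first $m$ for which $\Sigma_{n,m}$ is positive definite. Let $t_n$ be the largest $m\le\lfloor n/2-1\rfloor$ such that $\det\Sigma_{n,i}$ is strictly increasing on $s_n\le i\le m$. The mIS estimator is $\Sigma_{\mathrm{seq},n}=\Sigma_{n,t_n}$.

\begin{theorem}\label{t2}
Let $b_n=\lfloor n^{49/50}\rfloor$. With probability 1, for all large $n$ there is an $m\in(b_n,2b_n]$ with $\det\Sigma_{n,m}<\det\Sigma_{n,m-1}$.
\end{theorem}
\begin{proof}See Appendix~\ref{B2}.\end{proof}

Together these give the main result.

\begin{theorem}\label{t3}
With probability 1, $\Sigma_{\mathrm{seq},n}$ is defined for all large $n$, and $\Sigma_{\mathrm{seq},n}\to\Sigma$.
\end{theorem}
\begin{proof}See Appendix~\ref{B3}.\end{proof}

The adjusted estimator of \cite{DJ} is $\Sigma_{\mathrm{adj},n}=\Sigma_{n,s_n}+2\sum_{s_n<i\le t_n}\Gamma_{n,i}^+$, where the superscript $+$ replaces negative eigenvalues by zero. It also satisfies \eqref{old}, but here the one-sided bound cannot be upgraded.

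\begin{theorem}\label{t4}
There are a stationary chain and a function $g$, with $p=2$, that satisfy the assumptions of Section~\ref{s2} and for which $\det\Sigma_{\mathrm{adj},n}$ is not bounded in probability.
\end{theorem}
\begin{proof}See Appendix~\ref{B4}.\end{proof}

\subsubsection{Related estimators}

Kosorok's estimator \cite{K} is $\Sigma_{n,m}$ for the largest $m$ such that $\Gamma_{n,1},\ldots,\Gamma_{n,m}$ are positive definite. For $p=1$ it is Geyer's initial positive sequence estimator.

\begin{corollary}\label{cor}
Geyer's initial positive sequence estimator is strongly consistent. Kosorok's estimator is strongly consistent if $\Gamma_1$ is positive definite.
\end{corollary}
\begin{proof}See Appendix~\ref{B3}.\end{proof}

\subsection{Discussion}

By Theorem~\ref{t3} and Slutsky's lemma, the ellipsoid
\[
\{x:n(\mu_n-x)^\top\Sigma_{\mathrm{seq},n}^{-1}(\mu_n-x)\le\chi^2_{p,1-\alpha}\}
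\]
has limiting coverage exactly $1-\alpha$. A bound on the determinant controls only the volume of this region. Likewise, the ratio of the estimated effective sample size $n(\det\gamma_{n,0}/\det\Sigma_{\mathrm{seq},n})^{1/p}$ to its true value tends to 1. We obtain no rate of convergence, and we do not claim that the exponent $49/50$ is sharp.

\appendix
\section{Proofs of Propositions 1 and 2}

Several classical ideas are used. Proposition~\ref{p1} is proved by a duality argument in the style of real interpolation \cite{BL}. Products are then split according to which factor has the larger height, as in Bony's paraproduct \cite{B}. The predictors of Appendix~\ref{A2} play the role of the sequential covers of \cite{RST}.

The letter $c$ denotes a finite positive constant that may change from line to line. We start with two standard lemmas; for the first, compare \cite{BT}.

\begin{lemma}\label{exp}
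Let $\xi_t$ be $\cF_{t+1}$-measurable, with zero mean and finite variance given $\cF_t$. Put $q_t=\xi_t^2+\E(\xi_t^2\mid\cF_t)$. If $|\xi_t|\le1$ for all $t$, one may instead put $q_t=\E(\xi_t^2\mid\cF_t)$. Then $\exp\sum_{t<u}(\pm\xi_t-q_t)$ are supermartingales. Hence, for every stopping time $\sigma$ and $K>0$,
\[
\Pr\Bigl(\Bigl|\sum_{\sigma\le t<u}\xi_t\Bigr|>K+\sum_{\sigma\le t<u}q_t\text{ for some }u\Bigr)\le2e^{-K}\Pr(\sigma<\infty).
\]
\end{lemma}
\begin{proof}
Use $e^{x-x^2/2}\le1+x+x^2/2$ for real $x$, and $e^x\le1+x+x^2$ for $|x|\le1$.
\end{proof}

The second lemma is the forward--backward decomposition of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{lz}
Let the chain be stationary and let $y$ be admissible with constant $\kappa$. There is a square integrable $d(X_0,X_1)$, with mean zero given $X_0$, such that
\[
y(X_t)+y(X_{t+1})=d(X_t,X_{t+1})+d(X_{t+1},X_t).
\]
Moreover, $\E\max_{I}|\sum_{t\in I}y(X_t)|^2\le c\kappa n$, the maximum being over intervals $I\subset[1,n]$.
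\end{lemma}
\begin{proof}
If $y=(I-P)w$, take $d(x,x')=w(x')-Pw(x)$, whose second moment is at most $2\cE(w)$. In general, apply this to $w=\{(1+\epsilon)I-P\}^{-1}y$ and let $\epsilon\downarrow0$. The spectral theorem gives convergence in $L^2$ and $\E d^2\le2\kappa$. The last claim follows from Doob's inequality in both directions of time and $\|y\|_2^2\le2\kappa$.
\end{proof}

\subsection{Proof of Proposition 1}\label{A1}

Let $d_l$ be the infimum of $\|1_{C^c}\{y-(I-P)w\}\|_1$ over $|w|\le2^{l-1}1_{C^c}$. By the Hahn--Banach theorem and the symmetry of $P$, there is $u_l$ with $|u_l|\le1_{C^c}$ and
\[
d_l=\ip y{u_l}-2^{l-1}\|1_{C^c}(I-P)u_l\|_1.
\]
Put $u=\sum_{l\le L}2^lu_l$ and $B=\sum_{l\le L}4^l\|1_{C^c}(I-P)u_l\|_1$. Then
\[
\cE(u)\le2\sum_{l'\le l\le L}2^{l+l'}|\ip{(I-P)u_l}{u_{l'}}|\le4B.
\]
Therefore $\sum_{l\le L}2^ld_l=\ip yu-B/2\le2\sqrt{\kappa B}-B/2\le2\kappa$ for every $L$. Choose $w_l$ within $4^{-l}$ of the infimum. \qed

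\medskip
The following notation is used from now on. Set $w_l=0$ for $l<0$, and
\[
f_l=1_{C^c}(I-P)w_l,\qquad z_l=w_l-w_{l-1},\qquad y_l=f_l-f_{l-1},\qquad\rho=\sum_l2^l|y_l|.
\]
Then $\rho\in L^1(F)$, $|z_l|\le2^l$ and $|y_l|\le2^{l+1}$. Almost everywhere on $C^c$ we have $y=\sum_ly_l$ and, for $l\le l'$,
\begin{equation}\label{a1}
|y-f_l|\le2^{-l}\rho,\qquad|f_{l'}-f_l|\le2^{-l}\rho,\qquad f_l^2\le8\rho.
\end{equation}
Also $\cE(z_l)\le2^l\|y_l\|_1$. Since $\ip{z_a}{y_b}=\ip{z_b}{y_a}$, we get $\cE(w_l)\le4\|\rho\|_1$.

The conditional variance $v[u]=P(u^2)-(Pu)^2$ has integral at most $2\cE(u)$. Hence $W=1+\rho+\sum_lv[z_l]$ is integrable. By the Cauchy--Schwarz inequality, $v_l=v[w_l]$ satisfies
\begin{equation}\label{a2}
v_l\le(l+1)W,\qquad v_l\le(h-l+1)(v_h+W)\qquad(0\le l\le h).
\end{equation}
The martingale differences $D^l_t=w_l(X_{t+1})-Pw_l(X_t)$ have conditional variance $v_l(X_t)$ and obey $|D_t^l|\le2^l$. When $X_t\notin C$,
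\begin{equation}\label{a3}
f_l(X_t)=D_t^l+w_l(X_t)-w_l(X_{t+1}).
\end{equation}
For a set $\Omega$ of pairs $s<t$, write $Q_\Omega(\psi,\psi')=\sum_{(s,t)\in\Omega}\psi(X_s)\psi'(X_t)$. The \emph{row} of $t$ is $\{s:(s,t)\in\Omega\}$, and the \emph{column} of $s$ is $\{t:(s,t)\in\Omega\}$.

\subsection{A prediction lemma}\label{A2}

Let $F(C)>0$. Under $\PP$ the excursion $(X_0,\ldots,X_\zeta)$ is invariant under time reversal. Kac's formula states that $\EE\sum_{0\le t<\zeta}G(X_t,X_{t+1},\ldots)=\E_FG$ for $G\ge0$, and likewise for functionals of the two-sided path.

Fix $A\subset C^c$. The times $T_1<\cdots<T_N$ in $(0,\zeta)$ at which the chain is in $A$ are called \emph{marks}. Put $J_m(i)=\min\{j:T_i-T_j\le m\}$. A \emph{predictor} assigns to each $i\le N$ an index $J(i)\in[1,i]$ that is a measurable function of $X_0,\ldots,X_{T_i}$.

\begin{lemma}\label{pred}
Let $M\ge8$ be an integer and $k=\lceil M^{19/20}\rceil$. There are a nonrandom family of at most $M^c$ predictors and an event of $\PP$-measure at most $cM^{-11/60}\PP(N>k)$, outside which the following holds. If $N\le M$, then for every $m\ge1$ the set $\{1,\ldots,N\}$ splits into at most $ck\log M$ intervals, on each of which $J_m$ equals a predictor from the family. The constant $c$ is absolute.
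\end{lemma}

\begin{proof}
Put $\varpi=\PP(N>k)$, $r=1-1/M$, $\epsilon=M^{-5}$ and $\delta=M^{-1/3}$. Note that $r^M\ge1/4$. A mark is \emph{inner} if its index lies in $(k,N-k]$. The gap $\tau_i=T_i-T_{i-1}$ is inner if both its ends are.

Let $O=(A\cup C)^c$, $H_u=1_AP(1_OP)^{u-1}1_A$ and $H=\sum_{u\ge1}H_u$. Thus $H_u$ moves the chain from one mark to the next across a gap of length $u$. These kernels are symmetric and $H$ is sub-Markov. For $x\in A$, let $\phi(x)$ be the probability, starting at $x$, that the number of further marks lies in $[k,M]$. Let $\phi=0$ off $A$. Kac's formula gives
\[
\|\phi\|_2^2\le\|\phi\|_1\le M\varpi.
\]
By Kac's formula and reversibility, expected counts of patterns of inner marks on $\{N\le M\}$ are bounded by putting a factor $\phi$ at both ends of the pattern. Steps 1--3 use this to discard three events within $\{N\le M\}$.

\emph{Step 1: near coincidences.} Let $q=1_{C^c}-M^{-1}1_A$ and $S=q^{1/2}Pq^{1/2}$. The operator $\sum_{u\ge1}1_AS^u1_A=\sum_{l\ge1}r^lH^l$ has norm at most $M$. Also $\|1_Af\|_2^2\le M(\|f\|_2^2-\|Sf\|_2^2)$ for all $f$. With $\eta_u=\|1_AS^u\phi\|_2$, summation by parts gives
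\[
\sum_{u\ge1}u\eta_u^2\le M\sum_{u\ge1}\ip\phi{S^{2u}\phi}\le M^3\varpi.
\]
The expected number of inner quadruples $a<b\le a'<b'$ with $T_b-T_a=u$ and $T_{b'}-T_{a'}=u'$ is at most
\[
4\sum_{0\le l<M}\ip{1_AS^u\phi}{H^l1_AS^{u'}\phi}\le4M\eta_u\eta_{u'}.
\]
Each $u$ has at most $3\epsilon u$ partners $u'$ with $0<|u-u'|<\epsilon\max(u,u')$. So, outside measure $12\varpi/M$, every inner quadruple satisfies
\begin{equation}\label{sep}
u=u'\quad\text{or}\quad|u-u'|\ge\epsilon\max(u,u').
\end{equation}

\emph{Step 2: records.} Call an inner gap a \emph{record} if it strictly exceeds the next $k$ gaps. Define $\phi_u$ like $\phi$, with the added requirement that the next $k$ gaps are less than $u$. The expected number of records is at most $\sum_{u\ge2}\ip\phi{H_u\phi_u}$.

Let $u^-\le u\le u^+$ be the nearest even integers. Splitting the product that defines $H_u$ in the middle gives
\[
\ip\phi{H_u\phi_u}^2\le\ip\phi{H_{u^-}\phi}\ip{\phi_u}{H_{u^+}\phi_u}.
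\]
The first factors sum to at most $2M\varpi$. Since $\phi_u$ increases with $u$, the second factors sum to at most $2\sum_u\ip{\phi_u}{H_u\phi_u}$. This last sum counts gaps that exceed the $k$ gaps on both sides and have at most $M$ gaps before them. Such gaps are more than $k$ apart and require $N>k$, so the sum is at most $(1+M/k)\varpi$.

The expected number of records is thus at most $cMk^{-1/2}\varpi$. Outside measure $cMk^{-3/2}\varpi$ there are at most $k$ records. Then, for each inner $i_0$, the quantity $\max_{a<i\le i_0}\tau_i$ takes at most $2k$ values as $a<i_0$ ranges over inner marks. It lies within a factor $M$ of $T_{i_0}-T_a$. Hence
\begin{equation}\label{scales}
\text{the numbers }T_{i_0}-T_a\text{ meet at most }ck\log M\text{ of the ranges }(2^{l-1},2^l].
\end{equation}

\emph{Step 3: comparing gaps with a future gap.} Let $\mathbb Q$ be the measure
\[
F(dx_0)\phi(x_0)\prod_{a=1}^lrH_{u_a}(x_{a-1},dx_a)\,\phi(x_l)
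\]
on finite paths $(x_0,u_1,x_1,\ldots,u_l,x_l)$ with $l\ge1$. It is invariant under reversal, has mass at most $M^2\varpi$, and $\int l\,d\mathbb Q\le M^3\varpi$. Given the path up to $x_a$ and the event $l>a$, the law $\pi_{x_a}$ of $u_l$ depends only on $x_a$. Put $\Psi(x,u)=\pi_x([1,u))+\pi_x(\{u\})/2$.

The \emph{cost} of a path is the least number of intervals into which $\{1,\ldots,l-1\}$ can be split so that, on each interval and for some $z\in\delta\mathbb Z\cap[-1,2]$,
\begin{equation}\label{rule}
u_a>u_l\iff\Psi(x_a,u_a)>z.
\end{equation}
A singleton always qualifies.

For $1\le a<l$, $\Psi(x_a,u_1)$ is the conditional expectation of $1\{u_l<u_1\}+\frac121\{u_l=u_1\}$, so it is part of a $[0,1]$-valued martingale. The mean number of its successive moves of size at least $\delta$ is at most $\delta^{-2}$. By reversal, $\{1,\ldots,l-1\}$ splits into intervals, at most $1+\delta^{-2}$ on average, on each of which
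\[
\Psi(x_a,u_l)\le z\le\Psi(x_a,u_l)+3\delta
\]
for a single allowed $z$. With this $z$, \eqref{rule} can fail only if $u_l<u_a$ and $\pi_{x_a}([u_l,u_a])\le6\delta$. That event has conditional probability at most $6\delta$. Making each failure a singleton, we get
\[
\int\text{cost}\;d\mathbb Q\le(1+\delta^{-2})M^2\varpi+12\delta M^3\varpi\le cM^{8/3}\varpi.
\]
So, outside measure $cM^{8/3}k^{-3}\varpi\le cM^{-11/60}\varpi$, the costs of the paths between pairs of inner marks add up to at most $k^3$.

A \emph{cut rule} declares $i$ to be a cut according to one fixed test. The test is either $\Psi(X_{T_i},\tau_i)>z$ with $z$ as above, or $\tau_i>\tau_{i\wedge i_0}$ with $2\le i_0\le M$. We claim that for every $m$ the range $(2k,N-k]$ splits into at most $3k+1$ intervals, on each of which some cut rule declares exactly the $i$ with $\tau_i>m$.

This is clear if fewer than $k$ gaps in the range are at most $m$. Otherwise let $i_0$ run over the indices of the $k$ largest such gaps, and let $i_1$ run over $(k,2k]$. For one of these $k^2$ pairs the path from $i_1$ to $i_0$ costs at most $k$. The tests $\tau_i>\tau_{i_0}$ and $\tau_i>m$ differ at fewer than $k$ indices, and from $i_0$ onwards the former is a cut rule. The claim follows.

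\emph{Step 4: the predictors.} Let $J'_m=\max(J_m,k+1)$. The family consists of the following rules, with all indices at most $M$ and values clipped to $[1,i]$:
\begin{enumerate}
\item[(P1)] the constants;
\item[(P2)] the larger of a constant and the last index in $(a,i]$ declared by a given cut rule;
\item[(P3)] $J'_{m''}$ for $m''=T_a-T_b+x(T_{a'}-T_{b'})$, where $a>b$, $a'>b'$ and $x\in\frac\epsilon2\mathbb Z\cap[0,1]$, with value 1 while $i<\max(a,a')$.
\end{enumerate}
Fix $m$. Constants cover the first $2k$ indices, the last $k$, and those with $J_m(i)\le k$, using at most $4k$ intervals. It remains to predict $J'_m$, which involves only inner marks. A \emph{lag} will mean a positive difference of inner marks. Let $i^*$ be the first index at which a lag in $(m/2,m]$ ends, or $\infty$ if there is none.

Suppose $i<i^*$ and $j=J_m'(i)>k+1$. Then $T_i-T_j\le m/2$ and $T_i-T_{j-1}>m$. So $\tau_j>m/2$, which forces $\tau_j>m$. Thus, before $i^*$, $J'_m(i)$ is the index of the last inner gap exceeding $m$, or $k+1$ if there is none. By Step 3, (P2) covers these $i$ with $3k+1$ intervals.

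Now suppose $i^*<\infty$. Let $m'=T_{i_0}-T_{j_0}$ be the largest lag not exceeding $m$, with $i_0$ minimal. For $i\ge i_0$ use (P3) with $m''=m'$.

For $i^*\le i<i_0$, let $m_i=T_a-T_b$ be the largest lag not exceeding $m$ with $a\le i$, taking $a$ minimal. Put $e_i=m'-m_i$, so that $0<e_i<m_i$. Maximality gives $b\le j_0$. By \eqref{sep},
\begin{equation}\label{two}
\epsilon m'\le e_i\le m'\ \text{ if }a\le j_0,\qquad\epsilon(T_{i_0}-T_a)\le e_i\le T_{i_0}-T_a\ \text{ if }a>j_0.
\end{equation}
By \eqref{scales}, $[i^*,i_0)$ splits into at most $ck\log M$ maximal runs on which the nonincreasing sequence $e_i$ stays in one dyadic range.

Take one run. At its first index $i$ we have $a=i$; write $e=e_a$. Every $m''\in[m_a+e/2,m_a+e]$ gives $J'_{m''}=J'_m$ on the run. Such an $m''$ is available in (P3) as soon as a lag in $[e,e/\epsilon]$ has been observed. In the first case of \eqref{two}, $m_a$ is such a lag. In the second case, $J'_m(i)=b$ for as long as $T_i-T_a\le e$, and the first larger value of $T_i-T_a$ is such a lag. So each run needs at most two intervals.
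\end{proof}

\subsection{Proof of Proposition 2}\label{A3}

Apply Proposition~\ref{p1} with the given $C$. Let $V_h=W+v_h$ and $\nu_h(I)=\sum_{t\in I}V_h(X_t)$. Let $L^h_t=\sum_{0<u<t\wedge\zeta}D_u^h$, with predictable variation $\langle L^h\rangle$ and maximum $L^h_*=\sup_t|L^h_t|$. Define
\[
\theta_h=\EE\bigl[1\wedge16^{-h}\{\nu_h((0,\zeta))+(L_*^h)^2\}^2\bigr]\qquad(h\ge0).
\]
It suffices to prove
\begin{equation}\label{goal}
\sum_h4^h\theta_h<\infty\qquad\text{and}\qquad\PP\{R(y)>c4^h\}\le c\sum_{0\le l\le h}8^{l-h}\theta_l,
\end{equation}
with $c$ independent of $h$.

\emph{Step 1: summability.} By Kac's formula, $Z=\sum_{0<t<\zeta}y(X_t)$ and $Z_h=\sum_{0<t<\zeta}f_h(X_t)$ satisfy $\EE|Z-Z_h|\le\epsilon_h$, where $\epsilon_h=\|1_{C^c}y-f_h\|_1$. Since $w_h$ vanishes on $C$, \eqref{a3} gives $L^h_\zeta=Z_h-\EE(Z_h\mid\cF_1)$. Moreover $\EE(L_\zeta^h)^2\le2\cE(w_h)\le8\|\rho\|_1$.

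By Fatou's lemma, $Z-\EE(Z\mid\cF_1)$ is square integrable. So is the maximum $L_*$ of the martingale it closes. Doob's weak inequality gives $\PP(L^h_*>x)\le\PP(L_*>x/2)+4\epsilon_h/x$. Hence
\[
\theta'_h:=\EE\{1\wedge(2^{-h}L_*^h)^4\}\le\EE\{1\wedge(2^{1-h}L_*)^4\}+6\cdot2^{-h}\epsilon_h,
\]
and $\sum_h4^h\theta_h'<\infty$.

Stop $L^h$ when $|L^h|$ first reaches $2^h$. Its jumps are at most $2^h$, so Burkholder's inequality for fourth moments gives $\EE(1\wedge16^{-h}\langle L^h\rangle_\zeta^2)\le c\theta_h'$. Finally, $\sum_{0<t<\zeta}W(X_t)$ is integrable. This proves the first part of \eqref{goal}.

\emph{Step 2: a good event.} Fix $h$, and write $V=V_h$ and $\nu=\nu_h$. For $0\le j\le h$ and a large integer $c_0$, put
\begin{gather*}
\lambda_j=4^{h-j},\qquad M_j=8\cdot4^j,\qquad K_j=c_0(j+1),\qquad\beta_j=2^{\lfloor j/60\rfloor},\\
l_j^-=h-2j,\qquad l_j^+=h-j+\lfloor j/60\rfloor.
\end{gather*}
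Thus $2^{l_j^+}=\beta_j\sqrt{\lambda_j}$. At level $j$, write $\bar x=x1\{|x|\le\beta_j^2\sqrt{\lambda_j}\}$.

Adjoin independent uniform variables $U_t$ to the state; the enlarged chain is reversible. Call $t\in(0,\zeta)$ a \emph{$j$-mark} if $U_t\le V(X_t)/\lambda_j$, and let $N_j$ count the $j$-marks. These sets increase with $j$, and every time is an $h$-mark. Given the original chain, $N_j(N_j-1)$ has mean at most $\{\nu((0,\zeta))/\lambda_j\}^2$. So
\begin{equation}\label{Nj}
\PP(N_j>k)\le\max(1,4^j/k)^2\,\theta_h\qquad(k\ge1).
\end{equation}
For a predictor $J$ of the $j$-marks $T_i$, put $\sigma^J(t)=T_{J(i)-1}$ when $T_i$ is the last mark in $(0,t]$. Here $T_0=0$, and $\sigma^J(t)=0$ if there is no such mark.

The good event requires $\nu((0,\zeta))\le4^h$ and $N_0\le1$. It also requires the following for every $j$, where statements involving level $j+1$ apply only to $j<h$.
\begin{enumerate}
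\item[(G1)] $N_j\le M_j$, and the conclusion of Lemma~\ref{pred} holds for the $j$-marks with $M=M_j$.
\item[(G2)] Every interval $I$ free of $j$-marks has $\nu(I)\le K_j\lambda_j$ and contains at most $K_j$ of the $(j+1)$-marks.
\item[(G3)] For $l_j^-\le l\le l'\le h$ and all intervals $I\subset(0,\zeta)$,
\[
\Bigl|\sum_{t\in I}D_t^l\Bigr|\le cK_j\{2^{l'}+2^{-l'}\nu(I)\}.
\]
\item[(G4)] Let $J,J'$ belong to the families of predictors at levels $j,j+1$. Let $\psi$ be one of $f_a,y_a$ with $l_j^-\le a\le h$, and put
\[
x_t=\sum_{0<s\le\sigma^{J'}(t)}\psi(X_s)-\sum_{0<s\le\sigma^J(t)}\psi(X_s).
\]
For $l_j^-\le l\le l_j^+$ and every interval $I\subset(0,\zeta)$ starting at a $(j+1)$-mark other than the first,
\[
\Bigl|\sum_{t\in I}\bar x_tD_t^l\Bigr|\le cK_j\{\beta_j^5\lambda_j+\nu(I)/\beta_j\}.
\]
\end{enumerate}

The first two requirements fail with measure at most $2\theta_h$. We bound the other failures on $\{\nu((0,\zeta))\le4^h\}$.

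For (G1), given the chain, $N_j>M_j$ has probability at most
\[
\{\nu((0,\zeta))/\lambda_j\}^{M_j}/M_j!\le16^{-h}\nu((0,\zeta))^2(e/8)^{M_j}.
\]
Together with Lemma~\ref{pred} and \eqref{Nj}, this bounds the failure by $cM_j^{-1/12}\theta_h$.

For (G2), a maximal interval free of $j$-marks starts at time 1 or just after a $j$-mark. Given the chain, the first assertion therefore fails with probability at most $(1+4^j)e^{-K_j}1\{\nu((0,\zeta))>\lambda_j\}$. Given also the $(j+1)$-marks, each of them is independently a $j$-mark with probability at least $1/4$. So the second assertion fails with probability at most $N_{j+1}(N_{j+1}-1)(3/4)^{K_j}$.

For (G3), we may take $l\ge0$. Let $\varsigma_0$ be the first time that $|L^l|\ge2^l$ or $\langle L^l\rangle\ge4^l$. For $i\ge1$, let $\varsigma_i$ be the first time that $\langle L^l\rangle\ge i4^l$. Each is finite with measure at most $\theta_l$, and by \eqref{a2} only $i\le(2j+1)16^j$ can occur. Apply Lemma~\ref{exp} to $2^{-l'}D^l_t$ from each $\varsigma_i$, with $K=K_j$. Up to $\varsigma_0$ we have $|L^l|\le2^{l+1}$. At any later time, $\langle L^l\rangle$ has grown by at most $4^l$ since the last $\varsigma_i$. Subtracting the bounds at the two ends of $I$ and using \eqref{a2} gives (G3).

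For (G4), apply Lemma~\ref{exp} to $\beta_j^{-5}\lambda_j^{-1}\bar x_tD^l_t$, which is bounded by 1. Start it from the $i$th $(j+1)$-mark, $2\le i\le M_{j+1}$. By \eqref{Nj}, that mark exists with measure at most $16^{j+1}\theta_h$.

Hence (G2)--(G4) add failure measure at most $4^{c(j+1)}(3/4)^{K_j}\sum_l\theta_l$, where the sum is over $\max(0,l_j^-)\le l\le h$ and $c$ does not depend on $c_0$. Choose $c_0$ large and sum over $j$. The good event then fails with measure at most $c\sum_{l\le h}8^{l-h}\theta_l$. The same holds for the reversed excursion. It remains to show that $R(y)\le c4^h$ when both directions are good.

\emph{Step 3: the regions.} Fix $m$. Let $\Omega_j$ be the set of pairs $0<s<t<\zeta$ such that any two $j$-marks in $[s,t]$ are at distance at most $m$. These sets decrease with $j$, and their definition is symmetric in time. The set $\Omega_0$ contains all pairs, while $\Omega_h$ consists of those with $t-s\le m$.

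Put $\sigma_j=\sigma^{J_m}$ at level $j$. The row of $t$ in $B_j=\Omega_j\setminus\Omega_{j+1}$ is $(\sigma_j(t),\sigma_{j+1}(t)]$. It is empty before the first $(j+1)$-mark, and it is constant on each \emph{block} that runs from one $(j+1)$-mark to just before the next.

For the rest of this step fix $j<h$, and drop the index from $K,\lambda,\beta,l^\pm$. Let $T(s)$ be the first $j$-mark at or after $s$, or $\zeta$ if there is none. If $(s,t)\in B_j$, then $t>s+m$ and
\begin{equation}\label{alt}
\begin{aligned}
&\text{either }t>T(s)+m\text{ and }(T(s)+m,t]\text{ is free of $j$-marks,}\\
&\text{or }t\le T(s)+m\text{ and }[s,t-m)\text{ is free of $j$-marks.}
\end{aligned}
\end{equation}
Sum first over $t$ in the first case, and first over $s$ in the second. By (G1) and (G2),
\begin{equation}\label{mass}
Q_{B_j}(V,V)\le2K\lambda4^h,\qquad\sum_{(j+1)\text{-marks }t}\nu(\text{row of }t)\le cK4^h.
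\end{equation}
For $l^-\le l\le h$ and every interval $I$ we also have
\begin{equation}\label{hold}
\Bigl|\sum_{t\in I}f_l(X_t)\Bigr|\le cK\{\nu(I)+\lambda\}^{1/2}.
\end{equation}
To see this, choose $l'$ with $4^{l'}\le\nu(I)+\lambda<4^{l'+1}$. Apply \eqref{a3} and (G3) to $f_{l\wedge l'}$, and \eqref{a1} to $f_l-f_{l\wedge l'}$. This argument also covers $j=h$.

Now fix an interval $[s_0,t_0]\subset(0,\zeta)$, and restrict all sums $Q$ to pairs inside it. Let $\psi$ be $f_{l^-}$, or $y_a$ with $l^-<a\le h$. Let $x_t$ be the sum of $\psi(X_s)$ over the $s\ge s_0$ in the row of $t$ in $B_j$. By \eqref{mass} and \eqref{hold},
\begin{equation}\label{sq}
\sum_{(j+1)\text{-marks }t}x_t^2\le cK^34^h.
\end{equation}
We claim that
\begin{equation}\label{mart}
\Bigl|\sum_{t\le t_0}x_tD_t^l\Bigr|\le cK^54^h/\beta\qquad(l^-\le l\le l^+).
\end{equation}

First consider $x_t-\bar x_t$. By (G2), and (G3) with $l'=l^+$, the sum of $D^l_t$ over an initial part of a block is at most $cK^2\beta\sqrt\lambda$ in absolute value. Also $|x_t-\bar x_t|\le x_t^2/(\beta^2\sqrt\lambda)$. So \eqref{sq} gives the required bound for this part.

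For $\bar x_t$, split time into three intervals.
\begin{itemize}
\item Where $\sigma_{j+1}(t)<s_0$, we have $x_t=0$.
\item Where $\sigma_j(t)<s_0\le\sigma_{j+1}(t)$, the pair $(s_0,t)$ lies in $B_j$, and $\sigma_{j+1}(t)$ is a $(j+1)$-mark less than $t-m$. By \eqref{alt} and (G2) it takes at most $2K+1$ values, and $x_t$ depends only on that value. By (G3) with $l'=h$, the contribution is at most $cK^2\beta^2\sqrt\lambda\,2^h\le cK^24^h/\beta$.
\item Where $s_0\le\sigma_j(t)$, the restriction $s\ge s_0$ has no effect. By (G1), this interval splits into at most $cK4^{19j/20}$ pieces to which (G4) applies. As $4^{19j/20}\lambda\le4^h\beta^{-6}$, the contribution is at most $cK^24^h/\beta$.
\end{itemize}
This proves \eqref{mart}.

\emph{Step 4: summation.} Expand $Q_{B_j}(f_h,f_h)=\sum_{a,b\le h}Q_{B_j}(y_a,y_b)$ and divide the pairs $(a,b)$ into four groups.

The pairs with $a,b\le l_j^-$ give $Q_{B_j}(f_{l_j^-},f_{l_j^-})$. Apply \eqref{a3} to the second factor. The martingale part is bounded by \eqref{mart}. The rest telescopes on each block, so by \eqref{sq} it is at most $2^{l_j^-}(cM_{j+1}K_j^34^h)^{1/2}\le cK_j^22^{-j}4^h$.

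The pairs with $a,b>l_j^+$ give at most $4^{-l_j^+}Q_{B_j}(V,V)\le2K_j4^h/\beta_j^2$, by \eqref{a1} and \eqref{mass}.

The remaining pairs with $a\ge b$ give $\sum_{l_j^-<a\le h}Q_{B_j}(y_a,f_{a\wedge l_j^+})$. Apply \eqref{a3} to the second factor. There are $2j$ martingale parts, each bounded by \eqref{mart}. We sum the rest over $j$ before estimating it. For fixed $(a,b)$, the $j<h$ with $l_j^-<a$ and $l_j^+\ge b$ form an interval. The union of the corresponding $B_j$ therefore has the form $\Omega_{j_1}\setminus\Omega_{j_2}$, and its columns are intervals. Telescoping along columns gives
\[
\Bigl|\sum_{(s,t)\in\Omega_{j_1}\setminus\Omega_{j_2}}y_a(X_s)\{z_b(X_t)-z_b(X_{t+1})\}\Bigr|\le2^{b+1}\sum_s|y_a(X_s)|.
\]
The sum of these bounds over $b\le a\le h$ is at most $4\sum_s\rho(X_s)\le4^{h+1}$.

The remaining pairs with $a<b$ give $\sum_{l_j^-<b\le h}Q_{B_j}(f_{(b-1)\wedge l_j^+},y_b)$. They are treated in the same way on the reversed excursion.

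Since $\sum_jK_j^6/\beta_j<\infty$, we obtain $|Q_{\Omega_0}(f_h,f_h)-Q_{\Omega_h}(f_h,f_h)|\le c4^h$. Next,
\[
2Q_{\Omega_0}(f_h,f_h)=\Bigl\{\sum_tf_h(X_t)\Bigr\}^2-\sum_tf_h(X_t)^2,
\]
which is at most $c4^h$ in absolute value by \eqref{hold} and \eqref{a1}. Finally, $\sum_t|y-f_h|(X_t)\le2^h$. By \eqref{hold} with $j=0$, replacing $f_h$ by $y$ changes $Q_{\Omega_h}$ by at most $c4^h$. Thus $R(y)\le c4^h$, and \eqref{goal} follows. \qed

\section{Proofs of Theorems 1--4}

The chain converges to $F$ in total variation from every initial distribution. So a tail event has the same probability under all initial distributions.

\subsection{Theorem 1: The uniform strong law}\label{B1}

By polarization it suffices to treat a scalar admissible $y$. Take the chain to be stationary and indexed by $\mathbb Z$. For $k\le m$, let $\Omega=\{(s,t):1\le s<t\le n,\ k<t-s\le m\}$. We show that, with probability 1,
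\begin{equation}\label{b1}
\lim_{k\to\infty}\limsup_{n\to\infty}\max_{k\le m\le n^{1-\alpha}}n^{-1}|Q_\Omega(y,y)|=0.
\end{equation}

Apply Proposition~\ref{p1} with the empty set, so that \eqref{a3} holds at all times. Each $y_l$ and $f_l$ is then admissible with constant $4\|\rho\|_1$. As $W\ge1$ is integrable, Theorem 14.0.1 of \cite{MT} provides a set $C$ with $F(C)>0$ and
\begin{equation}\label{reg}
\sup_{x\in C}\E_x\sum_{0\le t<\zeta}W(X_t)<\infty.
\end{equation}
Let $\Omega'$ contain the pairs of $\Omega$ with no visit to $C$ in $[s,t]$, and let $\Omega''=\Omega\setminus\Omega'$. For fixed $L$,
\begin{equation}\label{split}
Q_\Omega(y,y)=Q_{\Omega'}(y,y)-Q_{\Omega'}(f_L,f_L)+Q_\Omega(f_L,f_L)+\sum_{l>L}\{Q_{\Omega''}(y_l,f_l)+Q_{\Omega''}(f_{l-1},y_l)\}.
\end{equation}
All estimates below are almost sure and uniform in $m$.

\emph{The terms over $\Omega'$.} For $\psi=y$ or $f_L$, an excursion from $C$ contributes at most $2R(\psi)1\{\zeta>k\}$. By the ergodic theorem,
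\[
\limsup_nn^{-1}|Q_{\Omega'}(\psi,\psi)|\le2\EE[R(\psi)1\{\zeta>k\}].
\]
By Proposition~\ref{p2}, this tends to zero as $k\to\infty$.

\emph{The terms over $\Omega''$.} Let $N=2^i$, $N/2<n\le N$ and $b=\lfloor N^{1-\alpha}\rfloor$. The terms with $l>2i$ total at most $2N^{-2}\{\sum_{t\le N}\rho(X_t)\}^2=O(1)$. For $l\le2i$, the columns of $\Omega''$ are intervals, so \eqref{a3} gives
\[
\Bigl|Q_{\Omega''}(y_l,f_l)-\sum_tx_tD_t^l\Bigr|\le2^l\sum_{s\le n}|y_l(X_s)|.
\]
Here $x_t$ is the sum of $y_l(X_s)$ over the row of $t$, and it is $\cF_t$-measurable. A nonempty row is an interval in $[u-b,u]$, where $u\in[1,t]$ is the last visit to $C$. Hence $|x_t|\le Z_u^l$, the largest absolute sum of $y_l(X_s)$ over such intervals.

Write $u'$ for the first visit to $C$ after $u$, and set
\[
\Xi_N=\sum_{l\le2i}\sum_{u=1}^N1_C(X_u)(Z_u^l)^2\sum_{u\le t<u'}\{(D_t^l)^2+v_l(X_t)\}.
\]
The Markov property, \eqref{a2}, \eqref{reg} and Lemma~\ref{lz} give $\E\,\Xi_N\le ci^2Nb$. By Borel--Cantelli, $\Xi_N\le N^{2-\alpha/2}$ for large $i$.

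Apply Lemma~\ref{exp} to $N^{\alpha/4-1}x_tD_t^l$ with $K=10\log N$, and take a union bound over $n,m,l$. For large $i$, all these martingale sums are at most $N^{1-\alpha/4}(1+10\log N)$ in absolute value. The terms $Q_{\Omega''}(f_{l-1},y_l)$ are handled identically after reversing time on $[1,N]$. So the last sum in \eqref{split} is at most $2n\sum_{l>L}2^l\|y_l\|_1+o(n)$ in absolute value.

\emph{The term $Q_\Omega(f_L,f_L)$.} Apply \eqref{a3} to the second factor. As $D^L_t$ is bounded, the preceding argument shows that the martingale part is $o(n)$. The rest equals $\Lambda_{k+1}-\Lambda_{m+1}+O(m)$, where $\Lambda_u=\sum_{s=1}^nf_L(X_s)w_L(X_{s+u})$. Write
\[
f_L(X_s)=P^kf_L(X_{s+k})+\sum_{a=0}^{k-1}\{P^af_L(X_{s+a})-P^{a+1}f_L(X_{s+a+1})\}.
\]
For fixed $a$ and $u\ge k$, the terms in braces multiplied by $w_L(X_{s+u})$ are bounded martingale differences in reversed time. Azuma's inequality and a union bound show that their sums are $o(n)$, uniformly over $k\le u\le n$. Therefore $|\Lambda_u|\le n2^L\|P^kf_L\|_1+o(n)$, and $\|P^kf_L\|_1\to0$ as $k\to\infty$.

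Letting $k\to\infty$ and then $L\to\infty$ proves \eqref{b1}.

Let $S_*=\max_{I\subset[1,n]}|\sum_{t\in I}y(X_t)|$. Lemma~\ref{lz} and Borel--Cantelli along powers of 2 give $S_*^2=O(n^{1+\alpha/2})$. Changing finitely many observations alters $Q_\Omega$ by $O(1+S_*)$. So this bound and \eqref{b1} together form a tail event, and they hold for every initial distribution.

Centering at $\mu_n$ instead of $\mu$ alters each empirical autocovariance by at most $3S_*^2/n^2$. It thus alters $\Sigma_{n,m}$ by $O(n^{-\alpha/2})$ for $m\le n^{1-\alpha}$. The theorem follows from \eqref{b1} with $\alpha/2$ in place of $\alpha$, the strong law at each fixed lag, and $\Sigma_m\to\Sigma$. \qed

\subsection{Theorem 2: An upper bound for the truncation point}\label{B2}

We resample a short initial stretch of the run, and show that the determinants are very unlikely to be monotone for both samples.

\emph{Step 1: blocks.} The law of $(X_0,X_u,X_{2u})$ under stationarity tends to $F^{\otimes3}$ in total variation. As $g$ is not constant, there is an $\ell=2u$ for which $g(X_u)$ is not a function of $(X_0,X_\ell)$. Call the intervals $(i\ell,(i+1)\ell)$ \emph{blocks}.

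Let $Y_t=g(X_t)-\mu$. Since the $\sigma$-algebra is countably generated, the conditional law of $(Y_t)$ on a block, given the states $x,x'$ at its ends, has a version valid for all initial distributions. Let $q(x,x')$ be the probability that two independent draws from it are at distance between $1/c_1$ and $c_1$. Choose $c_1$ so that $c_*=\E_Fq(X_0,X_\ell)/(3\ell)$ is positive.

Put $b=b_n$ and $r=\ell\lfloor n^{1/10}\rfloor$. With probability 1, the event
\[
A_n=\Bigl\{\sum_{0\le i<r/\ell}q(X_{i\ell},X_{(i+1)\ell})\ge2c_*r\Bigr\}
\]
holds for all large $n$.

\emph{Step 2: typical runs.} Let $\bar Y_t=Y_t+Y_{t+1}$ and $G=(\det\Sigma)\Sigma^{-1}$. In this proof $\sum_m$ runs over $b<m\le2b$. For $\delta=(\delta_1,\ldots,\delta_r)\in(\mathbb R^p)^r$, define the seminorm
\[
\Phi(\delta)=\frac1b\sum_m\Bigl|\sum_{t\le r}\delta_t^\top G\bar Y_{t+2m}\Bigr|.
\]
There is a constant $c_2$ such that, with probability 1, the following hold for large $n$:
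\begin{enumerate}
\item[(i)] $\sum_{t\le u}|Y_t|^2\le c_2u$ for $r\le u\le n$;
\item[(ii)] $\sum_m\|\Gamma_{n,m}\|^2\le n^{1/2}$;
\item[(iii)] $\sum_m|\sum_{t\le r}a_t\bar Y_{t+2m}|\le c_2b|a|$ for all $a\in\mathbb R^r$;
\item[(iv)] $\Phi(\delta)\ge|\delta|/c_2$ for all $\delta$ supported on a single block.
\end{enumerate}
The bounds proved below survive a change in finitely many observations, so we may assume stationarity. Property (i) is the strong law. For (ii) and (iii), use Lemma~\ref{lz} to write each coordinate of $\bar Y_t$ as a forward plus a backward martingale difference. We treat the forward one, $d_t$; the other is symmetric. Put $q_t=d_t^2+\E(d_t^2\mid X_t)$, so that $\sum_{t\le u}q_t\le cu$ eventually.

For (ii), apply Lemma~\ref{exp} to $n^{-1/2}d_t\cos t\omega$ and $n^{-1/2}d_t\sin t\omega$ on a grid of $n^2$ frequencies, with $K=10\log n$. Interpolation between grid points gives $\sup_\omega|\sum_{t\le n}\bar Y_te^{it\omega}|=O(\sqrt n\log n)$. Let $\tilde Y_t=g(X_t)-\mu_n$ on $[1,n]$ and $\tilde Y_t=0$ elsewhere. The same bound holds for $\tilde Y_t+\tilde Y_{t+1}$, since centering and boundary terms add $O(\sqrt n\log n)$. Parseval's identity and (i) now give $\sum_m\|\Gamma_{n,m}\|^2=O(\log^2n)$.

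For (iii), fix a unit vector $a$ and a residue class of $m$ modulo $r$. The windows $(2m,2m+r]$ in this class are disjoint, and there are at most $2b/r$ of them. By Lemma~\ref{exp},
\[
\exp\Bigl(\Bigl|\sum_ta_td_{t+2m}\Bigr|-\sum_ta_t^2q_{t+2m}\Bigr)
\]
has conditional mean at most 2 given the past of the window. So the exponents sum to at most $3b/r$ over the class, except with probability $e^{-b/r}$. Adding the $r$ classes gives $\sum_m|\sum_ta_td_{t+2m}|\le3b+\sum_{t\le5b}q_t$. Since $b/r^2$ grows like a power of $n$, we can take a union bound over a $1/2$-net of $5^r$ unit vectors. This yields (iii).

For (iv), the spectral representation shows that $\bar Y$ has absolutely summable autocovariances, with sum $4\Sigma$. Its spectral density is thus positive definite near zero. Hence no nontrivial finite linear combination of the coordinates of the $\bar Y_t$ vanishes almost surely. By compactness, $\E|\sum_{0<t<\ell}\delta_t^\top G\bar Y_t|\ge|\delta|/c$. Apply the ergodic theorem for $P^2$ along even and along odd times, uniformly on this finite-dimensional unit sphere. As $r=o(b)$, (iv) follows.

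For a small $\eta\in(0,1)$, add the condition
\begin{enumerate}
\item[(v)] on $b\le m\le2b$, $\|\Sigma_{n,m}-\Sigma\|\le\eta$ and $\det\Sigma_{n,m}$ is nondecreasing.
\end{enumerate}
Let $E_n$ be the event that $A_n$ and (i)--(v) hold. By Theorem~\ref{t1}, it suffices to show that $\sum_n\Pr(E_n)<\infty$. The constants below do not depend on $\eta$.

\emph{Step 3: resampling.} Let $\mathcal G$ be generated by $X_0,X_\ell,\ldots,X_r$ and all later states. Let $Y'$ be a conditionally independent copy of $Y$ given $\mathcal G$, and use primes for quantities computed from it. Then $\delta=Y'-Y$ is supported on $[1,r]$. Given $\mathcal G$, its restrictions $\delta^{(i)}$ to the blocks are independent and symmetric.

Under (i), $\sum_{t\le r}Y_t$ lies in one of at most $n^{3p}$ fixed cells of diameter $n^{-2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{pair}
\Pr\Bigl(E_n\cap E_n'\cap\Bigl\{\Bigl|\sum_t\delta_t\Bigr|\le n^{-2}\Bigr\}\Bigr)\ge n^{-3p}\Pr(E_n)^2.
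\end{equation}
On the event in \eqref{pair}, $|\delta|^2\le cr$ and the two sample means differ by at most $n^{-3}$. Expanding the definitions, for $b\le m\le2b$,
\begin{align*}
\Gamma'_{n,m}-\Gamma_{n,m}&=\frac1n\sym\sum_{t\le r}\delta_t\bar Y_{t+2m}^\top+O(n^{-3}),\\
\Sigma'_{n,m}-\Sigma_{n,m}&=\frac2n\sym\sum_{t\le r}\delta_t\Bigl(\sum_{u=1}^t\tilde Y_{2m+1+u}\Bigr)^{\!\top}+O(n^{-2}).
\end{align*}
In the second line, the common sum $\sum_{s\le2m+1}\tilde Y_s$ has been absorbed in the error, because it multiplies $\sum_t\delta_t$. By (iii) and (i),
\[
\sum_m\|\Gamma'_{n,m}-\Gamma_{n,m}\|\le\frac{cb\sqrt r}n,\qquad\sum_{b\le m\le2b}\|\Sigma'_{n,m}-\Sigma_{n,m}\|^2\le\frac{cr^4}n.
\]

Write $\Delta_m=\det\Sigma_{n,m}-\det\Sigma_{n,m-1}=2\tr(G_m\Gamma_{n,m})$, where $G_m$ is the average of the adjugate matrix over the segment from $\Sigma_{n,m-1}$ to $\Sigma_{n,m}$. Then
\[
\Delta_m'-\Delta_m=2\tr\{G_m'(\Gamma'_{n,m}-\Gamma_{n,m})\}+2\tr\{(G'_m-G_m)\Gamma_{n,m}\}.
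\]
By (v), $\sum_m|\Delta_m'-\Delta_m|\le c$ and $\|G_m'-G\|\le c\eta$. By (ii) and the Cauchy--Schwarz inequality, the last terms have absolute sum at most $cr^2n^{-1/4}=o(1)$. Therefore, on the event in \eqref{pair},
\begin{equation}\label{up}
\Phi(\delta)\le cn/b+c\eta\sqrt r=\{c\eta+o(1)\}\sqrt r.
\end{equation}

\emph{Step 4: a lower bound.} Condition on $\mathcal G$, and suppose that the $\mathcal G$-measurable conditions $A_n$, (iii) and (iv) hold. Call a block \emph{active} if $1/c_1\le|\delta^{(i)}|\le c_1$. By Hoeffding's inequality there are at least $c_*r$ active blocks, except with probability $e^{-r/c}$.

Multiplying the active $\delta^{(i)}$ by independent random signs preserves the law of $\delta$. Fix $\delta$, and view $\Phi$ as a function of these signs. It is convex, and by (iii) it is $c$-Lipschitz. For real $x,a_1,\ldots,a_k$ with $k\le r$, symmetry and Khintchine's inequality give $\E|x+\sum\pm a_i|\ge(2r)^{-1/2}\sum|a_i|$. By (iv), the mean of $\Phi$ is therefore at least
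\[
(2r)^{-1/2}\sum_{i\text{ active}}\Phi(\delta^{(i)})\ge2c_3\sqrt r
\]
for a constant $c_3>0$.

Talagrand's inequality \cite{T} implies that a convex 1-Lipschitz function of independent signs deviates from its mean by more than $x$ with probability at most $ce^{-x^2/c}$. So $\Phi(\delta)\ge c_3\sqrt r$ except with probability $ce^{-r/c}$. For small $\eta$ and large $n$ this is incompatible with \eqref{up}. Hence \eqref{pair} gives $\Pr(E_n)^2\le cn^{3p}e^{-r/c}$, and $\sum_n\Pr(E_n)<\infty$. \qed

\subsection{Theorem 3 and Corollary 1: Strong consistency}\label{B3}

Let $m_0$ be the first $m$ for which $\Sigma_m$ is positive definite. With probability 1, for large $n$ we have $s_n\le m_0$ and $\Sigma_{s_n}$ is positive semi-definite. By Theorem~\ref{t2}, $t_n<2b_n$ eventually. Theorem~\ref{t1} then gives $\Sigma_{\mathrm{seq},n}-\Sigma_{t_n}\to0$.

By \eqref{spec}, the matrices $\Gamma_i$, $i\ge1$, are positive semi-definite and share one null space. If they vanish, then $\Sigma_m=\Sigma$ for all $m$ and we are done.

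Otherwise, suppose $\Sigma_m$ is positive semi-definite. If $v^\top\Sigma_{m+1}v=0$, then $v$ lies in the common null space, so $v^\top\Sigma v=0$ and $v=0$. Thus $\Sigma_{m+1}$ is positive definite, and $\det\Sigma_{m+1}>\det\Sigma_m$ because $\Gamma_{m+1}\ne0$. Convergence at each fixed lag now gives $t_n\to\infty$, so $\Sigma_{t_n}\to\Sigma$. This proves Theorem~\ref{t3}.

For the corollary, $\Sigma_{n,b_n}$ is eventually positive definite, and adding positive definite matrices increases its determinant. So the truncation point is eventually less than $2b_n$, by Theorem~\ref{t2}. It tends to infinity if $\Gamma_1$ is positive definite. When $p=1$, the only other case is $\Sigma_m=\Sigma$ for all $m$. Theorem~\ref{t1} completes the proof. \qed

\subsection{Theorem 4: Inconsistency of the adjusted estimator}\label{B4}

Consider first a chain on $\{-1,1\}\times\{1,2,\ldots\}$. From $(\varepsilon,u)$ it stays put with probability $1-1/u$. Otherwise it is redrawn from the law with weights proportional to $u^{-25/8}$. It is reversible, with stationary weights proportional to $u^{-17/8}$. The sign $\varepsilon$ has autocovariances
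\[
\gamma_t^0\propto\sum_uu^{-17/8}(1-1/u)^t\asymp(t+1)^{-9/8}.
\]
Let $g^0\in\mathbb R^2$ consist of the signs of two independent copies.

Let $m_j=2^j$, and let $n_j\ge8^j$ increase rapidly, as specified below. Take an independent reversible chain on $\{0,1,\ldots\}$. It moves from 0 to $j\ge1$ with probability $1/n_j$, moves from $j$ to 0 with probability $1/m_j$, and otherwise stays put. At each time adjoin a fresh uniform variable $U$ and fresh signs $\xi,\xi'$. Put $g^1=0$ in state 0, and in state $j$ put
\[
g^1=\sqrt{n_j}\,\bigl(m_j^{-1/16}\xi\,1\{U\le1/m_j\},\ m_j^{-7/8}\xi'\bigr)^\top.
\]
The product chain is reversible and Harris ergodic. Also $Pg^1=0$ and $\E|g^1|^2\le\sum_j(m_j^{-1/8}+m_j^{-3/4})<\infty$. So $g=g^0+g^1$ satisfies our assumptions.

Write $n=n_j$ and $m=m_j$. For large $j$, the following event has probability bounded away from zero. During $[1,n]$ no state above $j$ is visited, and there is exactly one sojourn in $j$. That sojourn has length in $[3m,4m]$, and it contains exactly one time with $U\le1/m$, which is among its first $m$ steps.

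On this event, remove from the data the values of $g^1$ in state $j$. What remains is bounded in terms of $n_1,\ldots,n_{j-1}$. Use the ergodic theorem for $g^0$, and Chebyshev's inequality for the terms containing fresh signs. If $n_j$ is large enough given its predecessors, then with probability tending to 1 the following hold up to errors $m^{-3}$. The remaining data have empirical autocovariances $\gamma_t^0I$ at lags $1\le t\le2m$. At lag 0 they give a diagonal matrix with entries at least 1. Centering and cross terms with the removed values are $O(m/\sqrt n)$, with a constant depending on the predecessors, so they too can be made less than $m^{-3}$.

The removed values contribute $o(1)$ to $\Sigma_{n,0}$, with off-diagonal entry $O(m^{-15/16})$. For $1\le i<m$, their contribution to $\Gamma_{n,i}$ is as follows.
\begin{itemize}
\item The $(1,1)$ entry is zero.
\item The $(2,2)$ entry is $m^{-7/4}$ times a sum of at most $8m$ products of signs. By Azuma's inequality it is $O(m^{-5/4}\log m)$ for all $i$, with probability tending to 1.
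\item The $(1,2)$ entry is $m^{-15/16}/2$ times a sum of two to four independent signs, and these sums are independent over $i$.
\end{itemize}
So, with conditional probability tending to 1, each $\Sigma_{n,i}$ with $i<m$ has diagonal entries at least $1/2$ and off-diagonal entry $O(m^{-7/16}\log m)$. The diagonal entries of $\Gamma_{n,i}$ are at least $m^{-9/8}/c$. Therefore
\[
\det\Sigma_{n,i}-\det\Sigma_{n,i-1}\ge m^{-9/8}/c-cm^{-11/8}\log m>0\qquad(1\le i<m).
\]
Thus $s_n=0$ and $t_n\ge m-1$.

Since $\tr\Gamma_{n,i}^+\ge|(\Gamma_{n,i})_{12}|$, the law of large numbers gives $\tr\Sigma_{\mathrm{adj},n}\ge m^{1/16}/c$. Both eigenvalues of $\Sigma_{\mathrm{adj},n}$ are at least $1/4$, because those of $\Sigma_{n,0}$ are. Hence $\det\Sigma_{\mathrm{adj},n_j}\ge2^{j/16}/c$ with probability bounded away from zero. \qed

\end{document}
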